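\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bir}{Bir}
\begin{document}

\title{A note on rational points of symmetric powers of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}

We show that, apart from finitely many N\'eron--Severi lattices, the $n$-th
symmetric power of a K3 surface of Picard number at least two has potentially
dense rational points for every $n\geq 2$. The main step is potential density
for Hilbert cubes with infinitely many birational automorphisms.

\end{abstract}

\

Let $S$ be a K3 surface over a number field and $S^{[n]}$ its Hilbert scheme
of $n$ points, which is birational to the $n$-th symmetric power. Rational
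points are expected to be potentially dense on $S^{[n]}$, that is, Zariski
dense over some finite extension of the ground field. Bogomolov and Tschinkel
\cite{BT} proved this for $S$, and hence for all $S^{[n]}$, when $S$ is
elliptic or has infinitely many automorphisms. This leaves out Picard number
one, and also infinitely many lattices of rank two. Hassett and Tschinkel
\cite{HT1} showed that for any $S$ potential density holds for some $n$,
depending on $S$. Their tool is a lagrangian fibration, and T.~Gong \cite{Go}
has recently treated all hyperk\"ahler varieties of this deformation type with
a rational lagrangian fibration. In the absence of a fibration there are
results on fourfolds. Amerik and Voisin \cite{AV} iterate lagrangian surfaces,
birational to abelian ones, by a self-map of degree $16$ of the variety of
lines of a cubic. Z.~Xu \cite{Xu} has extended this to all hyperk\"ahler
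fourfolds with $b_2\geq 5$ which are covered by such surfaces and have a
self-map of degree greater than one. Birational automorphisms are used for
certain special cubics in \cite{HT2}.

Here we prove the analogue of the Bogomolov--Tschinkel theorem for $S^{[2]}$
and for the sixfold $S^{[3]}$: an infinite group of birational automorphisms
implies potential density. For Picard number at least two, this settles the
problem for all $n\geq 2$, with at most finitely many exceptional pairs
$(\NS(S),n)$; see Theorem 6. The maps in question need not be regular on any
hyperk\"ahler model.

\smallskip

Varieties are defined over $\Qb\subset\C$, and ``very general'' refers to
complex points. Let $X$ be a projective irreducible holomorphic symplectic
variety of dimension $2n\geq 4$, with symplectic form $\sigma$,
Beauville--Bogomolov form $q$ and a very ample divisor $H$. A birational
self-map $f$ of $X$ is an isomorphism in codimension one, so $(f^m)^*=(f^*)^m$
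on $\NS(X)$, and $f^*$ is an isometry. We call $f$ {\it loxodromic} if $f^*$
has an eigenvalue $\lambda>1$. There are then eigenvectors $D_+,D_-$ for
$\lambda,\lambda^{-1}$ on the boundary of the positive cone. Their sum is big
\cite{Hu}, and $q$ is negative definite on their orthogonal. The class of a
periodic prime divisor lies in this orthogonal, and $q(E,E')\geq 0$ for
distinct prime divisors \cite{Bo}. Hence {\it $f$ has only finitely many
periodic prime divisors}.

We write $\lambda_k(g)$ for the dynamical degrees of a birational self-map $g$
of any variety. They are birational invariants and form a log-concave sequence
(see \cite{Da}); for $f$ as above, $\lambda_1(f)=\lambda$. If $g$ preserves a
rational fibration, then $\lambda_1(g)$ is the maximum of the first dynamical
degree on the base and the relative one \cite{DN}. We call this the product
formula.

By a {\it covering family of tori} on $X$ we mean an abelian scheme $\A\to B$
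over a smooth irreducible base of dimension $n$, with a dominant rational map
$\mu:\A\dashrightarrow X$ sending the general fiber $A_b$ birationally onto a
lagrangian subvariety (compare \cite{Xu}, Definition 1.1). The {\it algebra}
of the family is $\End\otimes\,\Q$ of its geometric generic fiber. We fix a
relatively very ample class $\theta$. The form $\mu^*\sigma^n$ extends to a
nonzero section of $K_{\A}$, and $K_{\A}$ is trivial on the fibers, so the
zero set of this section is a union of fibers. This gives the following.

\medskip

{\bf Fact:} {\it After shrinking $B$, the map $\mu$ is \'etale wherever it is
defined.}

\medskip

We want a member of the family, defined over $\Qb$, whose orbit under $f$ is
Zariski dense. Since $\Qb$ is countable, a very general member is of no use.
We shall first find a member whose images grow exponentially, and then show
that this prevents its orbit from being small.

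The growth comes from an inequality of J.~Xie \cite{Xi}, which is applied to
heights in a similar way in \cite{MX}. We include a proof of the case we need.

\medskip

{\bf Lemma 1:} {\it Let $f$ be loxodromic. There are real numbers
$1<\beta<\alpha<\lambda$ such that for all large $m$ the class
$$H_{2m}-(\alpha^m+\beta^m)H_m+(\alpha\beta)^mH_0$$
is big. Here $H_j$ is the pullback of $H$ by $f^j$ to a smooth model of $X$
resolving $f^m$ and $f^{2m}$.}

\medskip

{\it Proof:} Put $N=2n$, $\lambda_k=\lambda_k(f)$ and
$\delta_k(m)=H_m^k\cdot H_0^{N-k}$, so that $\delta_k(m)^{1/m}\to\lambda_k$.
Let $r$ be the largest integer with $\lambda_r=\lambda^r$. As $\lambda_N=1$, we
have $1\leq r<N$, and $\nu=\lambda_{r+1}/\lambda_r$ is less than $\lambda$.
Choose $\max(1,\nu)<\beta<\alpha<\lambda$ and put
$$t=\alpha\beta,\qquad P=H_{2m}+t^mH_0,\qquad Q=(\alpha^m+\beta^m)H_m.$$
By Siu's criterion it is enough to check that $P^N>N\,P^{N-1}\cdot Q$. Clearly
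$P^N\geq t^{m(N-r)}\delta_r(2m)$. The version of Siu's inequality in higher
codimension \cite{Da} says that for nef classes $P_i$ and a big and nef class
$R$,
$$(P_1\cdots P_N)\,R^N\leq c_N\,(P_1\cdots P_k\cdot R^{N-k})\,
(R^k\cdot P_{k+1}\cdots P_N),$$
where $c_N$ depends only on $N$. With $R=H_m$, it bounds
$H_{2m}^k\cdot H_m\cdot H_0^{N-k-1}$ by a constant times
$\delta_k(m)\delta_{k+1}(m)$. Expanding $P^{N-1}\cdot Q$ and taking $m$-th
roots, we are left with the inequalities
$$\alpha\, t^{-k-1}\lambda_k\lambda_{k+1}<t^{-r}\lambda_r^2,\qquad 0\leq k<N.$$
Since $\nu^2<t<\lambda^2$, log-concavity shows that the left side is largest
at $k=r-1$ or at $k=r$. For these two values the inequality reads
$\alpha<\lambda$ and $\nu<\beta$ respectively.

\medskip

{\bf Lemma 2:} {\it Suppose that $X$ has a covering family of tori and a
loxodromic map $f$. After replacing $f$ by a nonzero power, one can find an
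open set $U\subset X$, on which $f$ is an open immersion and which meets no
periodic prime divisor, and a point $b\in B(\Qb)$, such that $A=A_b$ has the
following properties:

a) $\End(A)\otimes\Q$ is the algebra of the family;

b) for every $j\geq 0$ the map $\varphi_j=f^j\circ\mu|_A$ is defined and
birational onto a lagrangian subvariety $L_j$ which meets $U$;

c) the numbers $d_j=\varphi_j^*H\cdot\theta^{n-1}$ satisfy $d_j\geq ca^j$ for
some $c>0$, $a>1$.}

\medskip

{\it Proof:} The linear form $\ell(M)=(\mu^*M)|_{A_b}\cdot\theta^{n-1}$ on
$\NS(X)_{\mathbb R}$ does not depend on $b$. Taking $b$ general, we see that
it is non-negative on effective classes and positive on ample ones. Thus
$\ell(D_++D_-)>0$, and after possibly inverting $f$ we have $\ell(D_+)>0$.
Now $\lambda^{-m}(f^m)^*H$ tends to a positive multiple of $D_+$. So we can
fix $m$ for which Lemma 1 holds and
$$\ell((f^m)^*H)>\beta^m\ell(H).$$
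Represent the big class of Lemma 1 by an effective $\mathbb R$-divisor. Let
$U\subset X$ be a dense open set over which the resolution is an isomorphism,
which misses the image of this divisor and the periodic prime divisors, and on
which $f^m$ is an open immersion. From now on we write $f,\alpha,\beta$ for
$f^m,\alpha^m,\beta^m$.

By the Fact, the preimage under $\mu$ of the indeterminacy locus of $f$ has
codimension at least two in $\A$, as does the indeterminacy locus of $\mu$.
Shrink $B$ so that this is true in every fiber, and so that every fiber maps
birationally onto a lagrangian subvariety. Then for every $b$ we have
$d_0=\ell(H)$ and $d_1=\ell(f^*H)$, whence $d_1>\beta d_0$. Shrink $U$ so
that it lies in the image of $\mu$.

To keep the whole orbit in $U$ we argue as in \cite{Am1}. Spread everything
out and reduce modulo a prime of large residue characteristic $p$.
Hrushovski's theorem (see \cite{Va}) says that a geometrically irreducible
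self-correspondence with dominant projections meets the graph of any high
power $\mathrm{Fr}$ of the Frobenius. So there is
$\bar x\in U(\overline{\mathbb F}_p)$ with $f(\bar x)=\mathrm{Fr}(\bar x)$,
and all the points $f^j(\bar x)=\mathrm{Fr}^j(\bar x)$ lie in $U$. Write
$\bar x=\mu(\bar y)$ and let $\bar b$ be the image of $\bar y$ in $B$. If
$b\in B(\mathcal O_{\C_p})$ reduces to $\bar b$, then $\bar y$ lifts to a
point $y\in A_b$, and the forward orbit of $\mu(y)$ stays in $U$. Thus b)
holds on a nonempty $p$-adic open set of parameters.

By Maulik and Poonen (\cite{MP}, Theorem 1.7), the locus where the Picard
number jumps in a smooth proper family is $p$-adically nowhere dense. Applied
to $\A\times_B\A$, this shows that a) holds on a smaller nonempty open set.
That set contains a point $b\in B(\Qb)$.

Finally, let $C\subset A$ be a general complete intersection curve of class
$\theta^{n-1}$. As $\varphi_j(C)$ meets $U$, the class of Lemma 1 has
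non-negative degree on its lift to the resolution. This says that
$$d_{j+2}-\beta d_{j+1}\geq\alpha\,(d_{j+1}-\beta d_j).$$
Hence $d_{j+1}\geq\alpha^j(d_1-\beta d_0)$, which is c).

\medskip

Consider the closures of the unions $\bigcup_{k\geq 0}L_{i+ek}$, where
$i\geq 0$ and $e\geq 1$, and let $Z$ be a minimal one. Every subprogression
then has the same closure $Z$. Each component of $Z$ contains some $L_j$, so
$f^e$ is a local isomorphism at its generic point. Since $f^e(Z)$ is dense in
$Z$, the components are permuted by $f^e$ and fixed by a power of it. One of
them therefore contains a whole subprogression, and $Z$ is irreducible.

We replace $f$ by $f^e$ and renumber, so that $Z$ is the closure of all the
$L_j$. Dropping the first few, we may assume that they all meet the smooth
locus of $Z$. Property c) is unaffected. Let $g$ be the birational map induced
by $f$ on a resolution $\widetilde Z$ of $Z$. A very general complete
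intersection curve in $A$ gives a curve $C\subset\widetilde Z$ which lies in
the indeterminacy locus of no $g^j$. So $d_j\leq (g^j)^*H\cdot C$, and c)
implies
\begin{equation}
\lambda_1(g)>1. \tag{$*$}
\end{equation}

\medskip

{\bf Proposition 3:} {\it a) If $\End(A)$ has finitely many units, then
$\dim Z>n$.

b) If $\End(A)=\mathbb Z$, then $\dim Z>n+1$.}

\medskip

{\it Proof:} If $\dim Z=n$, then $g$ is conjugate to a birational self-map of
$A$. Such a map is an affine automorphism, and under the assumption of a) some
power of it is a translation. This contradicts $(*)$.

For b), suppose that $\dim Z=n+1$. Then the $L_j$ are pairwise distinct prime
divisors on $Z$, and we use the same letters for their strict transforms on
$\widetilde Z$. A lagrangian subspace of $T_zX$ lying in $T_zZ$ contains the
$\sigma$-orthogonal of $T_zZ$ (this piece of linear algebra is applied to
intersecting lagrangian tori in \cite{Am2}). So
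$$T_zZ^{\perp}\subset T_zL_j\subset T_zZ$$
at every point smooth on both $L_j$ and $Z$. These points are dense in $Z$.
The spaces $T_zZ^\perp$ therefore define a saturated $g$-invariant subsheaf
$\F\subset T_{\widetilde Z}$ of corank two, tangent to every $L_j$. The
rational functions killed by $\F$ form a $g$-invariant subfield, algebraically
closed in $\C(Z)$. It is the function field of a smooth projective variety $Y$
with $\dim Y\leq 2$.

We claim that only finitely many $L_j$ dominate $Y$. This is the argument of
Jouanolou and Ghys \cite{Gh}. If a finite sum $\sum a_jL_j$ with complex
coefficients is homologous to zero, it is the residue of a closed logarithmic
$1$-form on $\widetilde Z$. As $\F$ is tangent to the poles, this form
restricts to a holomorphic section of $\F^*$. The spaces
$H^2(\widetilde Z,\C)$ and $H^0(\F^*)$ are finite-dimensional. So the residues
of closed logarithmic forms vanishing on $\F$ contain a subspace of finite
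codimension of $\bigoplus\C L_j$. In particular, all but finitely many $L_j$
occur as poles of such forms. Among these forms choose a maximal system
$\omega_i$ independent over $\C(Z)$; it has at most two members. Any other one
is $\omega=\sum u_i\omega_i$, and contracting the identity
$\sum du_i\wedge\omega_i=0$ with $\F$ shows that $u_i\in\C(Y)$. If $L_j$ is a
pole of $\omega$ but of no $\omega_i$, it is a pole of some $u_i$. This proves
the claim.

In particular $\dim Y>0$. After a further blow-up we have a morphism
$\pi:\widetilde Z\to Y$, smooth with connected fibers over a dense open set
$Y^\circ$. For large $j$, the divisor $L_j$ is the closure of
$\pi^{-1}(Y_j)$, where $Y_j\subset Y^\circ$ is a prime divisor.

Suppose that $Y$ is a curve. Then for large $j$ the $L_j$ are smooth fibers of
$\pi$. The birational morphism $a_j=\varphi_j^{-1}:L_j\to A$ is the Albanese
map, and $\varphi_j^*H=a_{j*}(H|_{L_j})$. The top self-intersection of this
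class is determined by the cohomology ring of $L_j$ and the class $H|_{L_j}$,
so it does not depend on $j$. Since $A$ has Picard number one, $d_j$ is
constant too, contrary to Lemma 2.

Suppose that $Y$ is a surface. The general fiber of
$\pi\circ\varphi_j:A\dashrightarrow Y_j$ is irreducible. As $A$ is simple of
dimension at least two, the curve $Y_j$ is rational. The closures of the
general fibers thus belong to a linear pencil of ample divisors
$G_y\subset A$. A prime ample divisor on an abelian variety is of general type
\cite{Ue}, so by invariance of plurigenera the smooth fibers of $\pi$ are of
general type. The relative pluricanonical map then realizes $Z$ birationally
as a family of subvarieties of a projective space, and $g$ maps fiber to fiber
by projective transformations. Hence the relative dynamical degree is one. By
$(*)$ and the product formula, the induced birational map $g_Y$ of $Y$ has
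$\lambda_1(g_Y)>1$.

By the product formula again, $g_Y$ has no nonconstant invariant rational
function. So a very general point of $Y$ has a dense orbit (\cite{AC},
Th\'eor\`eme 4.1). The pluricanonical images of the fibers over this orbit are
projectively equivalent, which is a constructible condition. Consequently all
fibers of $\pi$ over a dense open subset of $Y$ are birational to one smooth
variety $G$. Choose $j$ so that $Y_j$ meets this open subset. The general
$G_y$ is then the image of a morphism $G\to A$. There are only countably many
such morphisms up to translation, so infinitely many of the $G_y$ are
translates of one another. But an ample divisor is linearly equivalent to only
finitely many of its translates. This contradiction finishes the proof.

\medskip

{\bf Corollary 4:} {\it Suppose that $X$ has a loxodromic birational self-map
and a covering family of tori. Assume either that $\dim X=4$ and the algebra
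of the family is $\Q$ or $\Q\times\Q$, or that $\dim X=6$ and the algebra is
$\Q$. Then rational points are potentially dense on $X$.}

\medskip

{\it Proof:} In both cases Proposition 3 gives $\dim Z\geq\dim X-1$. Since $Z$
meets $U$, it is not a periodic divisor, so $Z=X$. Rational points are
potentially dense on the abelian variety $A$. Take a number field $K$ over
which $X$, $f$, $A$ and $\varphi_0$ are defined and $A(K)$ is dense. Then
$K$-points are dense in every $L_j$, and therefore in $X$.

\medskip

It remains to find such families on Hilbert schemes.

\medskip

{\bf Lemma 5:} {\it For every projective K3 surface $S$, there is a covering
family of tori on $S^{[2]}$ with algebra $\Q\times\Q$, and one on $S^{[3]}$
with algebra $\Q$.}

\medskip

{\it Proof:} By Chen and Gounelas \cite{CG}, $S$ carries a one-parameter
family of integral curves $E_t$ of geometric genus one, with $E_t^2>0$, whose
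normalizations $\widetilde E_t$ vary in moduli. For a very general pair
$(s,t)$, the curves $\widetilde E_s$ and $\widetilde E_t$ are not isogenous
and have no complex multiplication. After a base change providing a section,
the products $\widetilde E_s\times\widetilde E_t$ give the family on
$S^{[2]}$.

The argument for the Fact shows that the total space of the $\widetilde E_t$
is \'etale over $S$ along the general fiber. So a general $E_t$ avoids any
given point and, by Sard's lemma, is transverse to any given curve. For very
general $(s,t)$, the set $I=E_s\cap E_t$ is thus nonempty and consists of
transverse intersections at smooth points of both curves.

Call two points of $I$ $s$-equivalent if their difference is torsion on
$\widetilde E_s$, and define $t$-equivalence likewise. The divisor class of
$I$ on $\widetilde E_s$ does not depend on $t$. If all points of $I$ were
$s$-equivalent, they would lie in a countable subset of $E_s$ independent of
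$t$, which a very general $E_t$ avoids. So there are at least two
$s$-equivalence classes, and likewise at least two $t$-equivalence classes.
It follows that some pair $x,y\in I$ is inequivalent for both relations.
Indeed, take a pair which is not $s$-equivalent. If it is $t$-equivalent, then
any point of another $t$-class is inequivalent in both senses to one of its
members.

Glue $\widetilde E_s$ and $\widetilde E_t$ at $x$ and $y$. We get a stable
curve $C_0$ of genus three with an unramified map to $S$, whose normal bundle
is $\omega_{C_0}$. The deformations of this map have a tangent space of
dimension three. They also have dimension at least three, for the usual
reason: over the $20$-dimensional Kuranishi space of $S$ they have dimension
at least $\chi(\omega_{C_0})+20=22$, and they lie over the hypersurface where
the class of the curve stays of type $(1,1)$. So they form a smooth threefold.
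Since $\omega_{C_0}$ has a section vanishing at neither node, the general
deformation $C$ is smooth. It is immersed in $S$, birationally onto its image.

The threefold $\mathrm{Sym}^3C$ is birational to the Jacobian of $C$, and it
maps birationally onto a lagrangian subvariety of $S^{[3]}$. These
subvarieties cover $S^{[3]}$, because three general points impose independent
conditions on the sections of the normal bundle $\omega_C$. The family is a
component of a space of stable maps, so it is defined over $\Qb$. After a base
change it is a covering family of tori.

By semi-abelian reduction, the endomorphism ring of the geometric generic
Jacobian embeds into that of $\mathrm{Pic}^0(C_0)$. This group is an extension
of $\mathrm{Pic}^0(\widetilde E_s)\times\mathrm{Pic}^0(\widetilde E_t)$ by
$\mathbb G_m$, with class $(x-y,\,y-x)$. An endomorphism acts by integers
$k_s$, $k_t$, $k$ on the two elliptic curves and on $\mathbb G_m$, and is
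determined by them. Compatibility with the extension class means that
$(k-k_s)(x-y)=0$ on $\widetilde E_s$ and $(k-k_t)(x-y)=0$ on $\widetilde E_t$.
By the choice of $x$ and $y$, we get $k=k_s=k_t$.

\medskip

We can now put everything together. Picard numbers, N\'eron--Severi lattices
and birational automorphisms are meant geometrically.

\medskip

{\bf Theorem 6:} {\it Let $S$ be a K3 surface over a number field.

a) If $n=2$ or $3$ and $\Bir(S^{[n]})$ is infinite, then rational points are
potentially dense on $S^{[n]}$.

b) There is a finite set $\Sigma$ of lattices such that, if $S$ has Picard
number at least two and $\NS(S)\notin\Sigma$, then rational points are
potentially dense on $S^{[n]}$ for every $n\geq 2$.

c) There is an absolute constant $n_0$ such that the same conclusion holds for
every $S$ of Picard number at least two and every $n\geq n_0$.}

\medskip

{\it Proof:} Put $X=S^{[n]}$, so that
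$\NS(X)=\NS(S)\oplus\langle 2-2n\rangle$. If this lattice has a nonzero
isotropic vector, then $X$ has a rational lagrangian fibration (\cite{BM},
Theorem 1.5), and potential density holds by \cite{Go}, Theorem 4.7 and
Remark 4.8. This is our only use of \cite{Go}.

a) The action of $\Bir(X)$ on $\NS(X)$ has finite kernel, so some $f$ acts
with infinite order. If $f$ is loxodromic, apply Corollary 4 and Lemma 5.
Otherwise $f^*$ is parabolic and fixes a rational isotropic vector, and we are
in the case just mentioned.

b) The group $\Bir(X_\C)$ is countable, so its elements are defined over
$\Qb$. By Markman (\cite{Ma}, Theorem 6.18 and Lemma 6.23), its image in
$O(\NS(X))$ normalizes a group generated by reflections, and together they
generate a subgroup of finite index. If $\Bir(X)$ is finite, the lattice
$\NS(X)$ is therefore reflective. By Nikulin \cite{Ni}, in each rank $\geq 3$
there are finitely many reflective hyperbolic lattices up to scaling. For
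$n=2,3$ the scale is bounded, since $\NS(X)$ represents $-2$ or $-4$. So the
discriminant of $\NS(S)$ is bounded, which leaves a finite set $\Sigma$.
Outside $\Sigma$, part a) applies to both $S^{[2]}$ and $S^{[3]}$. Now the map
$S^{[k]}\times S^{[l]}\dashrightarrow S^{[k+l]}$ is dominant, so the set of
$n$ for which potential density holds is closed under addition. It thus
contains every $n\geq 2$.

c) In a lattice from $\Sigma$, choose a vector of square $2d>0$. Then $\NS(X)$
is isotropic whenever $n=dk^2+1$ with $k\geq 1$. The values for $k=1$ and
$k=d+1$ are coprime, so sums of them give all large $n$. As $\Sigma$ is
finite, the bound is uniform.

\medskip

{\bf Remark 7:} Let $\NS(S)=\langle 2d\rangle\oplus\langle -2\rangle$, as for
the resolution of a general one-nodal K3 surface of degree $2d$, and let
$d\equiv 7\pmod 8$. Then $S$ is not elliptic and its automorphism group is
finite. Neither $S^{[2]}$ nor $S^{[3]}$ has a rational lagrangian fibration,
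because $d$ is not of the form $u^2+v^2$ or $u^2+2v^2$ over $\Q_2$. Theorem 6
gives potential density on all $S^{[n]}$, $n\geq 2$, for all but finitely many
such $d$.

We have not determined $\Sigma$. The method says nothing about $S$ itself, nor
about Picard number one, where $\Bir(S^{[n]})$ is finite. Lemma 2 and
Proposition 3 hold in every dimension, so extending Corollary 4 to
$\dim X\geq 8$ amounts to excluding $n+2\leq\dim Z\leq 2n-2$. In that range
$\F$ is still tangent to all the $L_j$, but these are no longer divisors in
$Z$, and logarithmic forms do not produce first integrals.

\end{document}
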